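\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\HH}{\mathcal{H}}

\title{Generalized Min-Sum Set Cover\\ via Bidding on Distributional Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized min-sum set cover is a basic ordering problem, with applications in ranking and scheduling. It is NP-hard to approximate within any constant smaller than 4, and the best known approximation ratio is 4.509. We give a deterministic polynomial-time algorithm of ratio $4\cosh(1/3)<4.225$, which removes more than half of this gap. We treat a fractional solution as a distributional prediction, and its rounding as a randomized bidding strategy. In the first part of the analysis, we bound the price of committing to the prediction early, by means of a linear extendability condition. In the second part, we show that every hyperedge either benefits from these commitments or receives surplus fractional mass. Whether the ratio 4 can be attained remains open.
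\end{abstract}

\section{Introduction}
\label{sec:intro}

Many optimization problems ask for an order in which to perform actions, so that the average client is served early. A standard approach is to compute good partial solutions for geometrically increasing budgets, and to execute them one after the other. The budgets play the role of the bids in \emph{online bidding}~\cite{CKNY}, and the time at which a client is served plays the role of the unknown target. Ideas from bidding have thus long been useful in the design of approximation algorithms~\cite{GK}.

In this work, we study the \emph{generalized min-sum set cover} problem (GMSSC), introduced by Azar, Gamzu and Yin~\cite{AGY}. The input consists of a set $V$ of $n$ vertices and a family $\HH$ of subsets of $V$, called hyperedges. Each $A\in\HH$ has a weight $w_A\ge 0$ and an integer requirement $1\le k_A\le |A|$. The objective is to find an ordering of $V$ that minimizes
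\begin{equation}
\sum_{A\in\HH} w_A\,\cov(A),\quad\text{where $\cov(A)$ is the position of the $k_A$-th vertex of $A$ in the ordering.}
\end{equation}
For instance, the vertices may be search results, and a user who is interested in $A$ stops reading after seeing $k_A$ relevant results.

If all requirements are equal to 1, the best possible ratio is 4, unless $\mathrm{P}=\mathrm{NP}$~\cite{FLT}. The approximability of the general problem is open. To our knowledge, the best ratio is 4.509, due to Bhangale and Zhang~\cite{BZ}, who improved on the ratio 4.642 of Bansal, Batra, Farhadi and Tetali~\cite{BBFT}. The algorithm of~\cite{BBFT} solves a linear program (LP), then spreads the mass of each vertex over later times at a hyperbolic rate. Two observations motivate our work.

\medskip\noindent
$\bullet$ Spreading is appropriate for vertices on which the LP is very fractional. However, it also postpones the vertices about which the LP is certain, and a hyperedge that needs vertices of both kinds suffers from both effects. \emph{Can we follow the LP more closely where it is confident?}

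\medskip\noindent
$\bullet$ A vertex that is moved forward delays the hyperedges that do not need it. Those of requirement 1 may already have ratio 4, which leaves little room for such delays. \emph{Under which condition does an early commitment come at no extra cost?}

\subsection{Contribution}

Our main result is the following.

\begin{theorem}
\label{thm:main}
GMSSC admits a deterministic polynomial-time algorithm of approximation ratio $R:=4\cosh(1/3)<4.2243$.
\end{theorem}

This improves the state of the art for arbitrary requirements and weights. It does not match the hardness bound of 4.

Our approach resembles two ideas from the work of Angelopoulos and Simon~\cite{AS} on bidding with predictions in stochastic settings. The first is to restrict the range of the random offset of a bidding strategy, so that the predicted target is reached with certainty at a chosen bid. This improves the \emph{consistency} of the strategy at the expense of its \emph{robustness}. In Section~\ref{sec:alg}, we do something similar for each vertex. The last part of the range of its random threshold is collapsed into a deterministic deadline, which precedes by a fixed \emph{lookahead} the time at which the range would be exhausted.

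The second idea is that one linear inequality determines whether a partial strategy can be completed without losing its guarantee. In Section~\ref{subsec:rob}, we give a condition of this kind for our setting. The deadlines of the other vertices add nothing to our bound for a hyperedge if its probability of being uncovered is always at most a constant times the integral of its own tail. We also bound the loss if the condition fails.

In Section~\ref{subsec:cons}, we show that the deadlines help the hyperedges that need them. If a vertex has a late deadline, then it has received little mass, and the LP constraints force surplus mass onto the other vertices of the hyperedge. This reduces the analysis to three explicit families of functions. Section~\ref{sec:app} derandomizes the algorithm and gives an application to ranking. All proofs can be checked by hand. The only external results they use are the polynomial-time solvability of LPs and an inequality of Hoeffding.

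\subsection{Related work}

\paragraph{Min-sum covering.}
For unit requirements, the greedy algorithm has ratio 4~\cite{BBHST,FLT}. If $k_A=|A|$ for all $A$, we obtain minimum latency set cover~\cite{HL}. This is a special case of scheduling with precedence constraints, and so has a 2-approximation~\cite{HSSW}. For GMSSC, the first guarantee was logarithmic~\cite{AGY}. Bansal, Gupta and Krishnaswamy~\cite{BGK} obtained the first constant, namely 485, using knapsack-cover inequalities~\cite{CFLP}. It was reduced to about 28 by Skutella and Williamson~\cite{SW}, and to 12.4 by Im, Sviridenko and van der Zwaan~\cite{ISZ}, before the results of~\cite{BBFT,BZ}.

\paragraph{Kernel rounding.}
The works closest to ours are~\cite{BBFT,BZ}. Our relaxation is a compact form of the one in~\cite{BGK}. From~\cite{BBFT} we take the hyperbolic kernel and the independent random thresholds. We also take their use of the knapsack-cover inequality for the set of vertices that are certain to be scheduled, followed by a comparison with Poisson tails. Without the deadlines, our algorithm is a continuous-time version of theirs. Our contribution consists of the deadlines, the extendability argument that pays for them, and the use of the surplus left by late vertices.

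\paragraph{Bidding with predictions.}
Without predictions, the optimal competitive ratios of online bidding are 4 for deterministic strategies and $e$ for randomized ones~\cite{CKNY}. Distributional predictions and randomized tradeoffs are studied in~\cite{AS}, and the randomized Pareto frontier is studied further in~\cite{DSDA}. These works do not consider covering problems. We note parallels with~\cite{AS}, but do not rely on its theorems.

\section{Rounding by bidding on distributional predictions}
\label{sec:alg}

We begin with the relaxation. For $t\in\{0,\ldots,n\}$, the variable $x_v(t)$ indicates that $v$ is among the first $t$ vertices, and $y_A(t)$ indicates that $\cov(A)\le t$. For $v\in A$, the variable $m_{A,v}(t)$ indicates that $A$ is covered by time $t$ and that $v$ is among its first $k_A$ vertices.
\begin{align}
\min\quad & \sum_{A\in\HH} w_A\sum_{t=0}^{n-1}\bigl(1-y_A(t)\bigr) \label{lp:obj}\\
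\text{subj. to}\quad & \sum_{v\in V}x_v(t)\le t && \text{for all } t, \label{lp:cap}\\
& 0\le m_{A,v}(t)\le \min\{x_v(t),y_A(t)\} && \text{for all } A,\ v\in A,\ t, \label{lp:m}\\
& \sum_{v\in A}m_{A,v}(t)=k_A\,y_A(t) && \text{for all } A,\ t, \label{lp:cov}\\
& 0=x_v(0)\le\cdots\le x_v(n)=1 && \text{for all } v,\nonumber\\
& 0=y_A(0)\le\cdots\le y_A(n)=1 && \text{for all } A.\nonumber
\end{align}
Every ordering gives a feasible solution of the same cost.

Fix an optimal solution. We extend it to all real $t\ge0$ by linear interpolation between integers, and keep it constant for $t\ge n$. All constraints continue to hold. We view $y_A$ as the distribution function of a prediction for $\cov(A)$. Its mean is
\begin{equation}
\label{eq:L}
L_A:=\int_0^\infty\bigl(1-y_A(t)\bigr)\,dt=\sum_{t=0}^{n-1}\bigl(1-y_A(t)\bigr)-\frac12\ \in\ \Bigl[\frac12,\,n\Bigr].
\end{equation}
Thus the optimal value of the LP is $\sum_A w_A(L_A+1/2)$.

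As is usual in bidding, we work on a logarithmic scale. For $s\in\mathbb{R}$, let
\[
X_v(s)=x_v(e^{s/2}),\qquad z_v(s)=\int_{-\infty}^s X_v(u)\,du .
\]
One may think of the prefix of length $t=e^{s/2}$ of the fractional solution as a bid. These bids are placed at a constant rate in $s$, and $z_v(s)$ is the mass that they have put on $v$ by time $s$. By~\eqref{lp:cap},
\begin{equation}
\label{eq:cap}
\sum_v X_v(s)\le e^{s/2}\qquad\text{and}\qquad \sum_v z_v(s)\le 2e^{s/2}.
\end{equation}
The function $z_v$ is continuous and unbounded, and it is strictly increasing once it is positive.

\begin{definition}
The \emph{saturation time} of $v$ is the unique $T_v$ such that $z_v(T_v)=1$. The \emph{deadline} of $v$ is $T_v-\rho$, where $\rho:=1/3$ is the \emph{lookahead}.
\end{definition}

\begin{algorithm}[t]
\caption{Rounding with deadlines.}
\label{alg}
\textbf{Input:} An instance of GMSSC.\\
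\textbf{Output:} An ordering of $V$.
\begin{algorithmic}[1]
\State Solve the LP, and define $z_v$ and $T_v$ for each $v\in V$.
\State For each $v$, draw $U_v$ uniformly and independently from $(0,1]$, and let $\sigma_v$ satisfy $z_v(\sigma_v)=U_v$.
\State Set the \emph{tentative time} of $v$ to $\tau_v=\min\{\sigma_v,\ T_v-\rho\}$.
\State Return the vertices in nondecreasing order of $\tau_v$, breaking ties by a fixed order on $V$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} describes the rounding. We analyze it in exact arithmetic, and defer its implementation to Section~\ref{sec:app}.

The following informal example explains the deadlines. Suppose that the LP places $k_A-1$ vertices of $A$ integrally at time $L_A$, together with one unit of mass that is spread thinly over many other vertices of $A$. The integral vertices saturate only at time $t=\sqrt e\,L_A$. If there are many of them and no deadlines, then $A$ must wait until about that time, and only then does its probability of being uncovered decay. This leads to the ratio $4\cosh(1/2)\approx4.51$, which the deadlines reduce to $4\cosh((1-\rho)/2)$. On the other hand, the deadlines may increase the number of vertices scheduled by a given time by a factor of $e^{\rho/2}$. We choose $\rho$ so that the resulting losses stay within the same bound.

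Our guarantee holds for each hyperedge separately.

\begin{theorem}
\label{thm:edge}
For every $A\in\HH$, Algorithm~\ref{alg} satisfies $\E[\cov(A)]\le R\,L_A+1$.
\end{theorem}

Since $R/2>1$, it follows from~\eqref{eq:L} that the expected cost is at most $R$ times the value of the LP.

Let $\tau_A$ denote the $k_A$-th smallest tentative time among the vertices of $A$, and define the \emph{survival function} $p_A(s)=\Pr[\tau_A\ge s]$. For a nonincreasing function $f:\mathbb{R}\to[0,1]$, let
\[
\cost(f)=\sum_{v\in V}\E\bigl[f(\tau_v)\bigr].
\]
This quantity is linear and monotone in $f$. The next lemma deals with the dependence between $\tau_A$ and the tentative times of the vertices of $A$.

\begin{lemma}
\label{lem:reduce}
For every $A\in\HH$, we have $\sum_{v\in A}\E[p_A(\tau_v)]\ge k_A-1$ and $\E[\cov(A)]\le 1+\cost(p_A)$.
\end{lemma}

\section{Robustness and consistency of the rounding}
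\label{sec:analysis}

By Lemma~\ref{lem:reduce}, the analysis splits into two parts. We first bound $\cost(f)$ for a given $f$, regardless of how the LP places the vertices. We then bound $p_A$ in terms of the prediction for $A$.

\subsection{Robustness: the price of the deadlines}
\label{subsec:rob}

Without deadlines, \eqref{eq:cap} would give $\cost(f)\le\int f(s)e^{s/2}ds$. The following condition preserves this bound.

\begin{definition}
A nonincreasing function $f:\mathbb{R}\to[0,1]$ is \emph{extendable} if
\[
\rho\, f(c)\le\int_c^\infty f(s)\,ds\qquad\text{for all } c\in\mathbb{R}.
\]
\end{definition}

Informally, a deadline at $c$ concentrates at this point the mass of the next $\rho$ units of time. In return, the vertex is removed from all later bids. The inequality states that the saving covers the expense.

\begin{lemma}
\label{lem:extend}
If $f$ is extendable, then $\cost(f)\le\int_{-\infty}^\infty f(s)e^{s/2}ds$. If $f$ is the indicator function of $(-\infty,D]$, then $\cost(f)\le 2e^{(D+\rho)/2}$.
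\end{lemma}

A survival function may drop abruptly, in which case it need not be extendable. We therefore allow one drop, followed by a tail that does not decay too quickly.

\begin{definition}
\label{def:profile}
A \emph{profile} is a pair $(D,g)$, where $g:(D,\infty)\to[0,1]$ is nonincreasing and $g(s)e^{s/\rho}$ is nondecreasing. Its \emph{value} is
\[
\mathrm{val}(D,g)=2e^{D/2}+J+2\bigl(e^{\rho/2}-1\bigr)e^{D/2}\max\Bigl\{0,\,1-\frac I\rho\Bigr\},
\]
where $I=\int_D^\infty g(s)\,ds$ and $J=\int_D^\infty g(s)e^{s/2}ds$. We call the last summand the \emph{penalty}.
\end{definition}

\begin{lemma}
\label{lem:profile}
Let $p:\mathbb{R}\to[0,1]$ be nonincreasing, let $(D,g)$ be a profile, and let $c\in\mathbb{R}$. If $p(c+s)\le g(s)$ for all $s>D$, then $\cost(p)\le e^{c/2}\,\mathrm{val}(D,g)$.
\end{lemma}

\subsection{Consistency: the benefit of the deadlines}
\label{subsec:cons}

Fix a hyperedge $A$, and write $k=k_A$. In this subsection and in the proofs of Lemmas~\ref{lem:mass} and~\ref{lem:cases}, we move the origin of the logarithmic scale to $2\ln L_A$. Thus $s$ corresponds to $t=L_Ae^{s/2}$, and $X_v$, $z_v$, $T_v$, $\tau_v$ and $p_A$ are translated accordingly.

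The next lemma strengthens the usual knapsack-cover bound. A vertex that saturates after time 1 has not taken its full share of the mass of $A$, and the remainder must have gone to other vertices.

\begin{lemma}
\label{lem:mass}
Let $S\subseteq A$ have size $k-j$, with $j\ge1$. For every $s\ge0$,
\[
\sum_{v\in A\setminus S}z_v(s)\ \ge\ js+\sum_{u\in S}\bigl(\min\{s,T_u\}-1\bigr)^+ .
\]
\end{lemma}

We will apply this with $S$ equal to the set of vertices whose deadlines have passed. To turn mass into probability, we use the following estimates.

\begin{lemma}
\label{lem:tails}
Let $N$ be a finite sum of independent Bernoulli variables, and let $\mu=\E[N]$.
\begin{enumerate}
\item[(a)] $\Pr[N<1]\le e^{-\mu}$.
\item[(b)] If $\mu\ge2s$, then $\Pr[N<2]\le3e^{-2s}$ for $s\le1$, and $\Pr[N<2]\le3e^{-2}e^{-4(s-1)/3}$ for $s\ge1$.
\item[(c)] If $j\ge2$ is an integer, $s\ge1$ and $\mu\ge js$, then $\Pr[N<j]\le\frac12e^{-27(s-1)/17}$.
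\end{enumerate}
\end{lemma}

It suffices to follow two vertices of $A$. Let $T'$ and $T''$ be the $(k-1)$-th and the $(k-2)$-th smallest saturation times in $A$, where a time with a nonpositive index is $-\infty$. Define
\[
\alpha=(T'-1)^+,\qquad \eta=(T''-1)^+,\qquad\text{so that } 0\le\eta\le\alpha .
\]

\begin{lemma}
\label{lem:cases}
In each of the following cases, $(D,g)$ is a profile and $p_A(s)\le g(s)$ for all $s>D$. We write $x=s-1$.
\begin{enumerate}
\item If $\alpha\le1/5$, take $D=2/3+\alpha$ and $g(s)=\exp\bigl(-s-\min\{x^+,\alpha\}\bigr)$.
\item If $\alpha>1/5$ and $\eta\le1/3$, take $D=2/3+\eta$, $\gamma=\max\{1/5,\eta\}+\eta$, and
\[
g(s)=\begin{cases}3e^{-2s}, & s\le1,\\ \max\bigl\{3e^{-2}e^{-4x/3},\ e^{-1-\gamma-x}\bigr\}, & s\ge1.\end{cases}
\]
\item If $\eta>1/3$, take $D=1$ and $g(s)=\max\bigl\{\frac12e^{-27x/17},\ e^{-5/3-x}\bigr\}$.
\end{enumerate}
\end{lemma}

In the first case, the deadlines soon leave only one vertex to be found. In the other two, the hyperedge may wait longer, but the surplus makes its tail lighter.

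\begin{lemma}
\label{lem:values}
Every profile in Lemma~\ref{lem:cases} has value at most $R=4\cosh(1/3)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The three cases of Lemma~\ref{lem:cases} are exhaustive. Return to the original scale, and apply Lemma~\ref{lem:profile} with $c=2\ln L_A$. By Lemma~\ref{lem:values}, we obtain $\cost(p_A)\le R\,L_A$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Further applications}
\label{sec:app}

\subsection{A deterministic algorithm}

Theorem~\ref{thm:edge} leaves an additive slack of $R/2-1>1$ for each hyperedge. This is enough to place all tentative times on a grid of polynomial size, and to work with rational probabilities. The method of conditional expectations then gives the following result, which implies Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:det}
An ordering of cost at most $R$ times the optimal value of the LP can be computed in deterministic polynomial time. In particular, the integrality gap of the LP is at most $R$.
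\end{theorem}

\subsection{Multiple intents re-ranking}

In the ranking problem of~\cite{AGY}, a user with relevant set $A$ has nonnegative weights $w_1,\ldots,w_{|A|}$, and pays $w_i$ times the position of the $i$-th relevant result, summed over $i$. Such a user is equivalent to $|A|$ copies of the hyperedge $A$, where the $i$-th copy has requirement $i$ and weight $w_i$. Hence Theorem~\ref{thm:main} gives ratio $R$ for arbitrary weight vectors.

\section{Conclusion}

We improved the approximation ratio of GMSSC from 4.509 to less than 4.225, by giving each vertex a deadline and quantifying the resulting tradeoff between consistency and robustness. We did not reach the ratio 4. The example of Section~\ref{sec:alg} calls for a lookahead of 1, for which the penalty of an abruptly dropping survival function is too large. A natural direction is to let the lookahead depend on the vertex and on time. For instance, one could choose it so that the extendability condition is tight for the weighted sum of all survival functions, in the spirit of the tight extensions of~\cite{AS}.

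\appendix
\bigskip\noindent{\Large\bf Appendix}

\section{Proofs from Section~\ref{sec:alg}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Write $k=k_A$. The first inequality is trivial for $k=1$, so let $k\ge2$. For $v\in A$, let $\theta_v$ be the $(k-1)$-th smallest tentative time in $A\setminus\{v\}$. Then $\theta_v\le\tau_A$, so $p_A(s)\ge\Pr[\theta_v\ge s]$ for all $s$. Since $\theta_v$ and $\tau_v$ are independent,
\[
\E[p_A(\tau_v)]\ge\Pr[\tau_v\le\theta_v].
\]
In every outcome, each of the first $k-1$ vertices of $A$ in the ordering satisfies $\tau_v\le\tau_A=\theta_v$. Summing over $v\in A$ proves the first inequality.

For the second inequality, note that
\[
\cov(A)\le k+\bigl|\{v\notin A:\tau_v\le\tau_A\}\bigr|.
\]
If $v\notin A$, then $\tau_v$ and $\tau_A$ are independent, so $\Pr[\tau_v\le\tau_A]=\E[p_A(\tau_v)]$. Therefore
\[
\E[\cov(A)]\le k+\sum_{v\notin A}\E[p_A(\tau_v)]\le1+\cost(p_A).\qedhere
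\]
\end{proof}

\section{Proofs from Section~\ref{sec:analysis}}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Let $f$ be extendable. Fix a vertex $v$, and write $T=T_v$ and $c=T-\rho$. We first claim that, for all $b\le T$,
\begin{equation}
\label{eq:atom}
\int_b^T f(\min\{s,c\})\,ds\le\int_b^\infty f(s)\,ds .
\end{equation}
If $b\le c$, the left side equals $\int_b^cf+\rho f(c)$, and the claim follows from extendability. If $c<b\le T$, the left side equals
\[
\rho f(c)-(b-c)f(c)\le\int_c^\infty f-\int_c^b f=\int_b^\infty f,
\]
where we used extendability and the monotonicity of $f$.

The variable $\sigma_v$ has density $X_v$ on $(-\infty,T]$. The function $X_v$ is continuous and nondecreasing, and tends to 0 at $-\infty$, so $X_v(s)=\int_{b\le s}dX_v(b)$. Exchanging the order of integration and using~\eqref{eq:atom}, we obtain
\begin{align*}
\E[f(\tau_v)]&=\int_{-\infty}^T f(\min\{s,c\})X_v(s)\,ds
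=\int_{b\le T}\int_b^T f(\min\{s,c\})\,ds\,dX_v(b)\\
&\le\int_{-\infty}^{\infty}\int_b^\infty f(s)\,ds\,dX_v(b)=\int_{-\infty}^\infty f(s)X_v(s)\,ds .
\end{align*}
Summing over $v$ and applying~\eqref{eq:cap} proves the first statement.

For the second statement, we show that $\Pr[\tau_v\le D]\le z_v(D+\rho)$. If $T_v-\rho\le D$, the right side is at least 1. Otherwise, $\Pr[\tau_v\le D]=\Pr[\sigma_v\le D]=z_v(D)\le z_v(D+\rho)$. We conclude by summing over $v$ and applying~\eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Translating a profile to the right by $c$ multiplies its value by $e^{c/2}$, so we may assume that $c=0$. Since $g(s)e^{s/\rho}$ is nondecreasing, for every $b>D$ we have
\[
\int_b^\infty g(s)\,ds\ge g(b)\int_0^\infty e^{-u/\rho}du=\rho\,g(b).
\]
In particular, $\theta:=\min\{1,I/\rho\}$ is at least $g(b)$ for all $b>D$.

Let $f$ be equal to $\theta$ on $(-\infty,D]$ and to $g$ on $(D,\infty)$. Then $f$ is nonincreasing. It satisfies the extendability inequality at points larger than $D$ by the above display, and at the remaining points because $\rho\theta\le I$. Moreover, $p\le f+(1-\theta)\mathbf{1}_{(-\infty,D]}$. Lemma~\ref{lem:extend} now gives
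\[
\cost(p)\le2\theta e^{D/2}+J+2(1-\theta)e^{(D+\rho)/2}=\mathrm{val}(D,g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Write $L=L_A$, $Y(s)=y_A(Le^{s/2})$ and $M_v(s)=m_{A,v}(Le^{s/2})$. We first show that
\begin{equation}
\label{eq:Z}
Z(s):=\int_{-\infty}^sY(u)\,du\ge s\qquad\text{for all } s\in\mathbb{R}.
\end{equation}
This is clear for $s\le0$. For $s>0$, let $t=Le^{s/2}>L$. Then
\begin{align*}
\frac{Z(s)-s}{2}&=\int_0^L\frac{y_A(u)}{u}\,du-\int_L^t\frac{1-y_A(u)}{u}\,du\\
&\ge\frac1L\Bigl(\int_0^Ly_A(u)\,du-\int_L^t\bigl(1-y_A(u)\bigr)\,du\Bigr)
=\frac1L\Bigl(L-\int_0^t\bigl(1-y_A(u)\bigr)\,du\Bigr)\ge0,
\end{align*}
by the definition of $L$.

By~\eqref{lp:m} and~\eqref{lp:cov}, at all times we have
\begin{equation}
\label{eq:kc}
\sum_{v\in A\setminus S}X_v\ \ge\ kY-\sum_{u\in S}M_u\ =\ jY+\sum_{u\in S}(Y-M_u),
\end{equation}
and each term $Y-M_u$ is nonnegative. Fix $u\in S$, and let $s_u=\min\{s,T_u\}$. Using $M_u\le X_u$, then~\eqref{eq:Z} and $z_u(s_u)\le1$, we get
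\[
\int_{-\infty}^s(Y-M_u)\ \ge\ \int_{-\infty}^{s_u}(Y-M_u)\ \ge\ Z(s_u)-z_u(s_u)\ \ge\ s_u-1 .
\]
The integral is also nonnegative. Integrating~\eqref{eq:kc} up to $s$ and applying~\eqref{eq:Z} to the term $jY$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Part (a) follows from $1-q\le e^{-q}$. For the other parts, we use the following result of Hoeffding~\cite[Theorem~4]{Hoeffding}. If $N$ is a sum of $\ell$ independent Bernoulli variables with total mean $\mu$, and $i$ is an integer with $0\le i\le\mu-1$, then $\Pr[N\le i]\le\Pr[\mathrm{Bin}(\ell,\mu/\ell)\le i]$. By adding variables of mean 0 and letting $\ell\to\infty$, we obtain
\begin{equation}
\label{eq:hoeff}
\Pr[N<j]\le\Pr[\mathrm{Poi}(\mu)<j]\qquad\text{for integers } 1\le j\le\mu .
\end{equation}

\smallskip\noindent
\emph{Part (b).} If $\mu\ge2$, then~\eqref{eq:hoeff} and the inequality $1+\mu\le3e^{(\mu-2)/3}$ give
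\[
\Pr[N<2]\le(1+\mu)e^{-\mu}\le3e^{-2}e^{-2(\mu-2)/3}.
\]
This implies the claimed bound both for $s\ge1$ and for $s\le1$.

If $\mu<2$, then $s<1$. Add to $N$ an independent variable $N'$ with distribution $\mathrm{Bin}(\ell,(2-\mu)/\ell)$, for an integer $\ell\ge2$. By~\eqref{eq:hoeff},
\[
\Pr[N<2]\Pr[N'=0]\le\Pr[N+N'<2]\le3e^{-2}.
\]
Letting $\ell\to\infty$ yields $\Pr[N<2]\le3e^{-\mu}\le3e^{-2s}$.

\smallskip\noindent
\emph{Part (c).} By~\eqref{eq:hoeff} and the monotonicity of Poisson tails in the mean, it suffices to bound $Q_j(s):=\Pr[\mathrm{Poi}(js)<j]$. Let $x=s-1\ge0$.

For $j=2$, we have $Q_2(s)=3e^{-2}(1+2x/3)e^{-2x}$. The function $(1+2x/3)e^{-7x/17}$ is maximized at $x=13/14$, where it equals $\frac{34}{21}e^{-13/34}<1.11$. Since $3e^{-2}\cdot1.11<1/2$, the claim follows.

Let $j\ge3$. We have $Q_j(s)=\int_s^\infty\phi$, where $\phi$ is the Gamma density on $(0,\infty)$ proportional to $u^{j-1}e^{-ju}$. For $s\ge1$,
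\[
\frac{Q_j(s)}{\phi(s)}=\int_0^\infty\Bigl(1+\frac us\Bigr)^{j-1}e^{-ju}du\le\int_0^\infty(1+u)^2e^{-3u}du=\frac{17}{27},
\]
because $(1+u)e^{-u}\le1$. Thus $(\ln Q_j)'\le-27/17$ on $[1,\infty)$.

It remains to show that $Q_j(1)\le1/2$. The logarithm of a variable of density $\phi$ has density proportional to $\exp(j(r-e^r))$, for $r\in\mathbb{R}$. For $r>0$, its density at $r$ is at most its density at $-r$, since $r\le\sinh r$. Hence it is positive with probability at most $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cases}]
In each case, $g$ is continuous, nonincreasing and at most 1 on $(D,\infty)$. Its logarithm is piecewise linear, with slopes at least $-2>-1/\rho$. Hence $(D,g)$ is a profile.

Fix $s>D$, and note that $s>0$. Let $S=\{v\in A:T_v-\rho<s\}$. Every $v\in S$ satisfies $\tau_v<s$. If $|S|\ge k$, then $p_A(s)=0$ and there is nothing to prove. Otherwise, let $j=k-|S|\ge1$. For $v\in A\setminus S$, the events $\{\tau_v<s\}=\{\sigma_v<s\}$ are independent and have probabilities $z_v(s)$. If $N$ is the number of these events that occur, then $p_A(s)=\Pr[N<j]$. Lemma~\ref{lem:mass} gives $\E[N]\ge js$.

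The set $S$ consists of the $k-j$ vertices of $A$ that saturate first. In particular, if $j=1$, it contains the vertices that define $T'$ and $T''$, whenever they exist. Lemmas~\ref{lem:mass} and~\ref{lem:tails}(a) then give
\begin{equation}
\label{eq:j1}
p_A(s)\le\exp\bigl(-s-\min\{x^+,\alpha\}-\min\{x^+,\eta\}\bigr)\qquad\text{if } j=1 .
\end{equation}

\smallskip\noindent
\emph{Case 1.} Here $T'-\rho\le2/3+\alpha=D<s$. Therefore $j=1$, and the claim follows from~\eqref{eq:j1}.

\smallskip\noindent
\emph{Case 2.} Here $T''-\rho\le D<s$, so $j\le2$. If $j=2$, the claim follows from Lemma~\ref{lem:tails}(b). Suppose that $j=1$, and let $\alpha_0=\max\{1/5,\eta\}$, so that $\eta\le\alpha_0\le\alpha$. By~\eqref{eq:j1},
\[
p_A(s)\le\begin{cases}
e^{-s}\le3e^{-2s}, & s\le1,\\
e^{-1-2x}\le3e^{-2}e^{-4x/3}, & 0\le x\le\alpha_0,\\
e^{-1-\gamma-x}, & x\ge\alpha_0 .
\end{cases}
\]

\smallskip\noindent
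\emph{Case 3.} Here $s>1$. If $j\ge2$, the claim follows from Lemma~\ref{lem:tails}(c). If $j=1$, then $\alpha\ge\eta>1/3$ and~\eqref{eq:j1} give $p_A(s)\le e^{-1-3x}\le\frac12e^{-27x/17}$ for $x\le1/3$, and $p_A(s)\le e^{-5/3-x}$ for $x\ge1/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
Note that $R=4.22428\ldots$ and that the penalty equals $2(e^{1/6}-1)e^{D/2}(1-3I)^+$.

We use two elementary integrals. Let $G(x)=\max\{Be^{-\lambda x},Ke^{-x}\}$, with $B\ge K>0$ and $\lambda>1$. The two terms cross at $x_0=\ln(B/K)/(\lambda-1)$, and
\begin{align}
\int_0^\infty G(x)\,dx&=B\Bigl(\frac{1-e^{-\lambda x_0}}{\lambda}+e^{-\lambda x_0}\Bigr),\label{eq:int1}\\
\int_0^\infty G(x)e^{x/2}dx&=B\Bigl(\frac{1-e^{-(\lambda-1/2)x_0}}{\lambda-1/2}+2e^{-(\lambda-1/2)x_0}\Bigr).\label{eq:int2}
\end{align}

\smallskip\noindent
\emph{Case 1.} Direct integration gives
\[
I=e^{-D}-\frac{1-e^{-2\alpha}}{2e}\ \ge\ e^{-13/15}-\frac{1-e^{-2/5}}{2e}\ >\ 0.359\ >\ \frac13 ,
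\]
so the penalty vanishes. Also, $J=2e^{-D/2}-\frac43e^{-1/2}(1-e^{-3\alpha/2})$. Hence
\[
\mathrm{val}(D,g)=4\cosh\Bigl(\frac13+\frac\alpha2\Bigr)-\frac43e^{-1/2}\bigl(1-e^{-3\alpha/2}\bigr).
\]
This is a convex function of $\alpha$. It equals $R$ at $\alpha=0$, and is less than $4.172$ at $\alpha=1/5$. It is therefore at most $R$ on $[0,1/5]$.

\smallskip\noindent
\emph{Case 2.} Let $q=e^{1-\gamma}/3$. We apply~\eqref{eq:int1} and~\eqref{eq:int2} with $B=3e^{-2}$, $\lambda=4/3$ and $K=e^{-1-\gamma}$, for which $e^{-x_0/3}=q$. Adding the integrals over $(D,1]$, we obtain
\begin{align*}
I&=\frac32e^{-2D}+\frac34e^{-2}\bigl(1+q^4\bigr),\\
2e^{D/2}+J&=2e^{D/2}+2e^{-3D/2}+e^{-3/2}\Bigl(\frac85+\frac{12}5q^{5/2}\Bigr).
\end{align*}
Both $D$ and $\gamma$ are affine functions of $\eta$ on each of the intervals $[0,1/5]$ and $[1/5,1/3]$. Hence $2e^{D/2}+J$ is convex on each of them, and is maximized at one of the following points.
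\begin{center}
\begin{tabular}{cccc}
\toprule
$\eta$ & $D$ & $\gamma$ & upper bound on $2e^{D/2}+J$\\
\midrule
$0$ & $2/3$ & $1/5$ & $4.1379$\\
$1/5$ & $13/15$ & $2/5$ & $4.1409$\\
$1/3$ & $1$ & $2/3$ & $4.1798$\\
\bottomrule
\end{tabular}
\end{center}
As $\eta$ increases, $D$ increases and $I$ decreases. The penalty is thus largest at $\eta=1/3$. There, $I>0.30925$ and $2(e^{1/6}-1)e^{1/2}<0.5981$, so the penalty is less than $0.5981\cdot0.07225<0.0433$. We conclude that
\[
\mathrm{val}(D,g)<4.1798+0.0433=4.2231<R .
\]

\smallskip\noindent
\emph{Case 3.} We apply~\eqref{eq:int1} and~\eqref{eq:int2} with $B=1/2$, $\lambda=27/17$ and $K=e^{-5/3}$. Then $x_0=\frac{17}{10}(\frac53-\ln2)=1.65498\ldots$, which gives $I>0.3281$ and $J<0.9048$. Therefore
\[
\mathrm{val}(D,g)<3.2975+0.9048+0.5981\cdot0.0157<4.212<R .\qedhere
\]
\end{proof}

\section{Proofs from Section~\ref{sec:app}}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
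We use the original logarithmic scale. Let $\delta=1/(20n)$. Let $\Gamma$ consist of the multiples of $\delta$ in $[s_0,s_1]$, where $s_0\le-2\ln(100n)$ and $s_1\ge2\ln n+2$ are integers of absolute value $O(\log 2n)$. Then $\Gamma$ has polynomial size. Each $z_v$ is an explicit sum of elementary functions of the LP solution. It can thus be evaluated at the points of $\Gamma$ and $\Gamma+\rho$, to any inverse polynomial precision, in polynomial time.

\smallskip\noindent
\emph{Deadlines.} Since $X_v(s)=1$ for $s\ge2\ln n$, we have $T_v\le2\ln n+1$. By~\eqref{eq:cap}, we also have $z_v(-2\ln4)\le1/2$. It follows that $T_v>-2\ln4$ and, since $X_v$ is nondecreasing, that
\[
X_v(T_v)\ge\xi:=\frac{1}{2(2\ln n+4)} .
\]
Choose an inverse polynomial $\varepsilon\le\delta\xi/2$, and evaluate $z_v$ with error at most $\varepsilon$. Let $d_v$ be the first point of $\Gamma$ at which the computed value of $z_v(d_v+\rho)$ is at least $1+\varepsilon$. Every point that passes this test is at least $T_v-\rho$, and every point that is at least $T_v-\rho+\delta$ passes it. Hence
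\[
T_v-\rho\le d_v\le T_v-\rho+2\delta .
\]

\smallskip\noindent
\emph{Discretization.} Let $\bar\tau_v$ be the minimum of $d_v$ and the first point of $\Gamma$ that is at least $\sigma_v$. We order the vertices by $\bar\tau_v$, breaking ties by a fixed order. By~\eqref{eq:cap}, the probability that some $\sigma_v$ is smaller than $s_0$ is at most $1/(50n)$. This event contributes at most $1/50$ to $\E[\cov(A)]$.

Outside this event, $\tau_v\le\bar\tau_v\le\tau_v+2\delta$ for all $v$. Hence a vertex $v\notin A$ that precedes the $k_A$-th vertex of $A$ satisfies $\tau_v\le\tau_A+2\delta$. Let $\bar p(s)=p_A(s-2\delta)$, so that $\bar p\ge p_A$. By the first inequality of Lemma~\ref{lem:reduce},
\[
\E[\cov(A)]\le k_A+\sum_{v\notin A}\E[\bar p(\tau_v)]+\frac1{50}\le1+\cost(\bar p)+\frac1{50}.
\]
Lemmas~\ref{lem:cases} and~\ref{lem:values}, together with Lemma~\ref{lem:profile} for $c=2\ln L_A+2\delta$, give
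\[
\cost(\bar p)\le e^\delta RL_A\le RL_A+0.22,
\]
where we used $L_A\le n$.

For $s\in\Gamma$, the probability $\Pr[\bar\tau_v\le s]$ equals $\min\{1,z_v(s)\}$ if $s<d_v$, and equals 1 otherwise. We can therefore compute a rational distribution on $\Gamma$ within total variation distance $1/(100n^2)$ of that of $\bar\tau_v$. Using these distributions, independently for all $v$, changes $\E[\cov(A)]$ by at most $1/100$. In total,
\[
\E[\cov(A)]\le RL_A+1.25\le R\,(L_A+1/2).
\]
By~\eqref{eq:L}, the expected cost is at most $R$ times the value of the LP.

\smallskip\noindent
\emph{Derandomization.} We have
\[
\E[\cov(A)]=k_A+\sum_{v\notin A}\Pr[\text{fewer than $k_A$ vertices of $A$ precede } v].
\]
Conditioned on $\bar\tau_v$, the number of vertices of $A$ that precede $v$ is a sum of independent Bernoulli variables with known rational parameters. Its distribution can be computed exactly by dynamic programming. The same holds after the values of any subset of the variables have been fixed. We can thus fix the variables one at a time, each to a value that minimizes the conditional expected cost. This takes polynomial time and never increases the expectation, which proves the theorem.
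\end{proof}

\end{document}
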